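\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\CP}{\mathcal C}
\newcommand{\defn}[1]{\textbf{#1}}

\title{First integrals and the Bouchaud--Georges law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
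A Brownian particle is carried by a steady incompressible random flow in
$\R^d$ whose correlations decay like $\abs x^{2\gamma-2}$. The
Bouchaud--Georges law predicts mean-square displacement $t^{2/(2-\gamma)}$.
We show that this law is not universal in any dimension $d\geq2$ for any
$\gamma\in(0,1)$. A single isotropic mixing flow with these correlations can
have quenched mean-square displacement at most $t^{1+\varepsilon}$ and
annealed mean-square displacement at least $t^{1+\gamma-\varepsilon}$. Both
exponents are the extreme ones that the covariance allows. The failure is
caused by first integrals. For the Gaussian flow we prove, with no smallness
assumption on $\gamma$, that there is no other obstruction: the predicted
exponent is correct unless the scaling limit of the flow has a nonconstant
first integral with more than $1-\gamma/2$ derivatives. Whether it has one in
dimension three is left open.
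\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $b$ be a stationary divergence-free random vector field on $\R^d$,
$d\geq2$, and let $W$ be an independent Brownian motion. We study the
diffusion
\begin{equation}\label{eq:sde}
 \mathrm dX_t=b(X_t)\dd t+\sqrt2\dd W_t,\qquad X_0=0\, .
\end{equation}
Suppose that the covariance of $b$ decays like $\abs x^{2\gamma-2}$ with
$\gamma\in(0,1)$. The mean velocity in a box of side $L$ then has order
$L^{\gamma-1}$, and at this speed the box is crossed in time $L^{2-\gamma}$.
The \defn{Bouchaud--Georges law} \cite{BG90} is the prediction that
$\abs{X_t}^2$ accordingly has order $t^{2/(2-\gamma)}$.

The law was derived for isotropic Gaussian flows, and it is applied to other
flows by matching covariances. For example, Bou-Rabee and Peres \cite{BP26},
in their paper on transience of the randomly oriented Manhattan lattice,
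recover Redner's exponent \cite{Red89} heuristically from the case
$\gamma=1/2$. They note that the rigorous renormalization of Armstrong,
Bou-Rabee and Kuusi \cite{ABK26} needs $\gamma$ to be small. We ask whether
the covariance determines the exponent, and what can replace the smallness of
$\gamma$.

\subsection{Main results}\label{ssec:main-results}

Fix $d\geq2$ and $\gamma\in(0,1)$. Let $B$ be the centered Gaussian
generalized vector field with spectral density
\[
 \abs\xi^{2-d-2\gamma}\bigl(I-\abs\xi^{-2}\xi\otimes\xi\bigr)\, .
\]
It is isotropic and divergence free, and its covariance kernel $K$ is
homogeneous of degree $2\gamma-2$. We write $E^\omega$ for the quenched
expectation, with the flow fixed, and $\EE$ for the annealed expectation.

For any flow with covariance $O(\abs x^{2\gamma-2})$, Nash's inequality
\cite{Nas58} and comparison with the symmetric part of the generator, as in
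\cite{KO02,LTV18}, give
\begin{equation}\label{eq:classical}
 E^\omega\abs{X_t}^2\geq ct,\qquad
 \EE\abs{X_t}^2\leq Ct^{1+\gamma}\qquad(t\geq1)\, .
\end{equation}
The predicted exponent $2/(2-\gamma)$ lies strictly between $1$ and
$1+\gamma$. Our first theorem shows that one isotropic flow can come
arbitrarily close to both ends.

\begin{theorem}\label{thm:example}
For every $d\geq2$, $\gamma\in(0,1)$ and $\varepsilon>0$ there is a smooth,
centered, divergence-free random field $b$ which is stationary, mixing and
isotropic, has all moments, and satisfies
\begin{equation}\label{eq:covariance}
 \E[b(x)\otimes b(0)]=K(x)+o(\abs x^{2\gamma-2})\qquad(\abs x\to\infty)\, ,
\end{equation}
such that the following hold.
\begin{enumerate}
\item[(a)] Almost surely, $E^\omega\abs{X_t}^2\leq t^{1+\varepsilon}$ for all
large $t$.
\item[(b)] $\EE\abs{X_t}^2\geq t^{1+\gamma-\varepsilon}$ for all large $t$.
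\end{enumerate}
\end{theorem}

This flow conserves $d-1$ scalar quantities. The remaining results show that
a conserved quantity is also the only thing that can break the law for the
\defn{Gaussian flow} $b=\varphi*B$. Here $\varphi$ is a smooth radial
probability density with compact support in the open unit ball.

Let $Q_r\coloneqq(-r,r)^d$. If $\theta\in(1-\gamma,1)$, then
$B\in H^{-\theta}_{\mathrm{loc}}$ almost surely. We call
$u\in H^\theta(Q_1)$ a \defn{first integral} of $B$ if
\[
 \ip B{u\nabla\psi}=0\qquad\text{for every }\psi\in C_c^\infty(Q_1)\, .
\]
Let $\theta_*$ be the supremum of those $\theta\in(1-\gamma,1)$ for which a
nonconstant first integral in $H^\theta(Q_1)$ exists with positive
probability, with $\sup\emptyset=0$. Set
\begin{equation}\label{eq:z}
 z\coloneqq\max\{2-\gamma,\,2\theta_*\}\, .
\end{equation}
The definition of $z$ involves neither the mollifier nor the Brownian motion.

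\begin{theorem}\label{thm:gaussian}
For the Gaussian flow, every $\varepsilon>0$ and $t\geq1$,
\begin{equation}\label{eq:gaussian}
 \EE\abs{X_t}^2\leq C_\varepsilon t^{2-(2-2\gamma)/z+\varepsilon},\qquad
 \lim_{t\to\infty}\frac1t\int_0^t
 \PP\bigl(\abs{X_s}\leq t^{1/z-\varepsilon}\bigr)\dd s=0\, .
\end{equation}
In particular, if $\theta_*\leq1-\gamma/2$, then
\[
 \frac1t\int_0^tE^\omega\abs{X_s}^2\dd s=t^{2/(2-\gamma)+o(1)}
\]
in probability, and the same holds with $\EE$ in place of $E^\omega$.
\end{theorem}

We do not verify the condition $\theta_*\leq1-\gamma/2$. Thus
Theorem~\ref{thm:gaussian} reduces the Gaussian prediction to a Liouville
property of $B$, and does not prove the prediction.

Theorem~\ref{thm:gaussian} follows from a Poincar\'e inequality. For
$L\geq1$, let $\CP(L)$ be the least number such that
\begin{equation}\label{eq:poincare}
 \int_{Q_L}\abs{u-(u)_{Q_L}}^2\leq\CP(L)
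 \int_{Q_L}\bigl(\abs{\nabla u}^2+\abs F^2+L^{2-\gamma}\abs g^2\bigr)
\end{equation}
whenever $u\in H^1(Q_L)$, $F$ and $g$ are square integrable, and
$b\cdot\nabla u=\nabla\cdot F+g$ in $Q_L$. The ordinary Poincar\'e inequality
gives $\CP(L)\leq CL^2$.

\begin{theorem}\label{thm:poincare}
For the Gaussian flow and every $\varepsilon>0$, the following hold.
\begin{enumerate}
\item[(a)] $\P(\CP(L)>L^{z+\varepsilon})=O(L^{-k})$ for every $k$.
\item[(b)] If $z>2-\gamma$, then
$\liminf_{L\to\infty}\P(\CP(L)>L^{z-\varepsilon})>0$.
\end{enumerate}
\end{theorem}

Hence the Poincar\'e inequality holds with the predicted exponent $2-\gamma$
if and only if $\theta_*\leq1-\gamma/2$. Proposition~\ref{prop:trap} shows
that a compactly supported first integral with more than $1-\gamma/2$
derivatives also slows the particle by a power of $t$.

\subsection{Notation and conventions}\label{ssec:notation}

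\begin{itemize}
\item $\P$ and $\E$ refer to the flow alone, and $\PP$ and $\EE$ to the flow
and the particle together. The $L^q$ norm of a random variable is
$\norm\cdot_q$.
\item $Q_r(x)\coloneqq x+Q_r$ is the cube of \defn{radius} $r$, and $(u)_Q$
is the mean of $u$ on $Q$. We set
$\varphi_r\coloneqq r^{-d}\varphi(\cdot/r)$ and
\[
 [u]_{\theta,Q}^2\coloneqq\int_Q\int_Q
 \frac{\abs{u(x)-u(y)}^2}{\abs{x-y}^{d+2\theta}}\dd x\dd y\, .
\]
\item Our drifts are smooth and grow more slowly than any power, so
\eqref{eq:sde} is well posed. We use two standard consequences of
incompressibility \cite{KLO12}. The environment seen from the particle is
stationary under $\PP$, and the time reversal of the process is the diffusion
with drift $-b$.
\item The values of the positive constants $c$ and $C$ vary. They never depend
on $t$, $\lambda$ or $L$.
\end{itemize}

\subsection{Proof overview}\label{ssec:proof-overview}

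The first step proves Theorem~\ref{thm:example}, and the other two concern the
Gaussian flow.

\medskip
\noindent\textbf{Step 1: A shear flow with curved axes.}
A shear flow conserves $d-1$ linear functions. We replace them by independent
fractional Brownian fields $u_1,\dots,u_{d-1}$ of index close to one, which
makes the law isotropic. The drift does not change $u(X_t)$, so this vector
moves diffusively. The field $u_1$ has closed level surfaces around the origin
at a positive fraction of scales, and these confine the particle in a typical
environment. On the other hand, the particle sees the speeds of only those
streamlines whose label $u$ is at most about $\sqrt t$. It is cheap to bias
all these speeds in one direction, and this makes the annealed displacement
nearly as large as for a straight shear.

\medskip
\noindent\textbf{Step 2: Compactness in one cube.}
Let $\theta>z/2$. Since $B$ has no nonconstant first integral in $H^\theta$,
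the variance of a function in a typical cube is at most a small multiple of
its squared $H^\theta$ seminorm, plus a term measuring the error in the
equation. The seminorm is a weighted sum of variances in smaller cubes. This
gives a recursion between scales whose small parameter comes from compactness.

\medskip
\noindent\textbf{Step 3: Two bad cubes.}
Compactness gives no rate, so we cannot rule out a point around which the
estimate fails at every scale. However, one bad subcube is harmless, because
we can compare averages along paths that avoid it. The recursion loses a large
factor only when there are two distant bad subcubes. One of these is far from
any given point, and so losses at different scales are witnessed by separated
cubes. A Gaussian decoupling inequality then shows that losses occur at only a
small fraction of scales. Applying the resulting Poincar\'e inequality to two
resolvent equations gives \eqref{eq:gaussian}.

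\subsection{Related results}\label{ssec:related-work}

\subsubsection{Superdiffusion in incompressible flows}
Komorowski and Olla \cite{KO02} proved superdiffusive resolvent bounds for
Gaussian drifts. Armstrong, Bou-Rabee and Kuusi \cite{ABK26} proved the
quenched Bouchaud--Georges law, with information on the prefactor, for
sufficiently small $\gamma$. Their flows need not be Gaussian, but they are
sums of independent contributions from the different scales.
Theorem~\ref{thm:example} shows that, however small $\gamma$ is, this
structure cannot be replaced by isotropy, mixing and the covariance. The idea
that trapping by streamlines can invalidate scaling predictions is old in the
plane; see Isichenko \cite{Isi92} and Avellaneda, Elliott and Apelian
\cite{AEA93}. Our example uses the classical representation of a
divergence-free field by Euler, or Clebsch, potentials.

\subsubsection{Manhattan lattices}
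For the planar Manhattan walk, Ledger, T\'oth and Valk\'o \cite{LTV18} proved
Laplace-transform bounds corresponding to $t^{5/4}$ and $t^{3/2}$. Their upper
bound is the analogue of \eqref{eq:classical} at $\gamma=1/2$. By
Theorem~\ref{thm:example}(b), an argument that lowers this exponent must use
more than the decay of correlations and the symmetry between the axes. The
three-dimensional lattice corresponds to $\gamma=0$ and is treated in
\cite{Ngu26,SIP26}.

\subsubsection{First integrals and coarse-graining}
For a fixed smooth flow of large amplitude, first integrals in $H^1$ are the
obstruction to enhanced diffusion of time averages. See Berestycki, Hamel and
Nadirashvili \cite{BHN05}, Sznitman and Widmayer \cite{SW26}, and the related
criterion of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ08}.
Theorem~\ref{thm:poincare} is a counterpart for flows with infinitely many
scales. Its threshold $1-\gamma/2$ is the Obukhov--Corrsin exponent for a
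velocity of regularity $\gamma-1$. Iterating a compactness statement across
scales goes back, in homogenization, to Avellaneda and Lin \cite{AL87}.
Poincar\'e inequalities that improve on solutions of the equation are central
to the work of Armstrong and Kuusi \cite{AK24} and to \cite{ABK26}.

\section{A flow with $d-1$ first integrals}\label{sec:example}

\subsection{Construction and covariance}\label{ssec:construction}

Take $h<1$ close to one and define $a$ by
\begin{equation}\label{eq:a}
 ah+2(d-1)(1-h)=2-2\gamma\, .
\end{equation}
Then $a\in(0,2)$, and $a\to2-2\gamma$ as $h\uparrow1$. Let
$U=(U_1,\dots,U_{d-1})$ consist of independent fractional Brownian fields on
$\R^d$, with $U(0)=0$ and $\E(U_\alpha(x)-U_\alpha(y))^2=\abs{x-y}^{2h}$. Set
\[
 u\coloneqq\varphi*U-(\varphi*U)(0)\, .
\]
Let $f_0$ be an independent stationary centered Gaussian generalized field on
$\R^{d-1}$ with spectral density $\abs\zeta^{a-d+1}$. Let
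$f\coloneqq\widetilde\varphi*f_0$, where $\widetilde\varphi$ is a mollifier on
$\R^{d-1}$ of the same kind as $\varphi$. Define $J$ and $b$ by
\begin{equation}\label{eq:flow}
 J\cdot v=\det(\nabla u_1,\dots,\nabla u_{d-1},v)\quad(v\in\R^d),\qquad
 b(x)\coloneqq f(u(x))J(x)\, .
\end{equation}
The cofactor field $J$ is divergence free and orthogonal to each
$\nabla u_\alpha$. Hence
\[
 \nabla\cdot b=0,\qquad b\cdot\nabla u_\alpha=0\, .
\]

\begin{proposition}\label{prop:covariance}
The field $b$ is centered, stationary, mixing and isotropic, and it has all
moments. After multiplying $f$ by a positive constant, it satisfies
\eqref{eq:covariance}. Moreover, for some $c>0$,
\begin{equation}\label{eq:J}
 \E[J(x)\cdot J(0)]\sim c\abs x^{-2(d-1)(1-h)}\, .
\end{equation}
\end{proposition}

\begin{proof}
The maps
\[
 \tau_x(u,f)\coloneqq\bigl(u(x+\cdot)-u(x),\,f(u(x)+\cdot)\bigr)
\]
preserve $\P$ and translate $b$. An orthogonal change of variables transforms
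$J$ as a vector field up to sign, and the sign is absorbed by $f\mapsto-f$.
The claims about the mean and the moments follow from $b(0)=f(0)J(0)$.

It suffices to check mixing on bounded products $F_1(u)F_2(f)$ and
$G_1(u)G_2(f)$. Their correlation at $x$ is
\[
 \E\bigl[F_1\,(G_1\circ\tau_x)\,H(u(x))\bigr],\qquad
 H(y)\coloneqq\E\bigl[F_2(f)G_2(f(y+\cdot))\bigr]\, .
\]
The stationary Gaussian fields $f$ and $\nabla u$ are mixing, because their
covariances tend to zero. Also $\abs{u(x)}\to\infty$ in probability. So the
correlation tends to the product of the four means.

For the covariance, let $\sigma^2(x)\coloneqq\E u_1(x)^2$,
$G\coloneqq\frac12\nabla^2\sigma^2$ and $m\coloneqq\frac12\nabla\sigma^2$.
Gaussian integration by parts gives
\[
 \E\bigl[e^{i\zeta_\alpha u_\alpha(x)}\,
 \nabla u_\alpha(x)\otimes\nabla u_\alpha(0)\bigr]
 =e^{-\sigma^2\zeta_\alpha^2/2}\bigl(G-\zeta_\alpha^2\,m\otimes m\bigr)\, .
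\]
At $x=re_1$ the vector $m$ is parallel to $e_1$, and
$G=\operatorname{diag}(g_\parallel,g_\perp,\dots,g_\perp)$. Since $\sigma^2$
differs from $\varphi*\varphi*\abs\cdot^{2h}$ by a constant,
\[
 \sigma^2\sim r^{2h},\qquad\abs m\sim hr^{2h-1},\qquad
 g_\perp\sim hr^{2h-2},\qquad g_\parallel\sim(2h-1)g_\perp\, .
\]
Expand the minors that make up $J$ and use the independence of the
$u_\alpha$. This gives
\begin{equation}\label{eq:minors}
 \E\bigl[e^{i\zeta\cdot u(x)}J(x)\cdot J(0)\bigr]
 =(d-1)!\,e^{-\sigma^2\abs\zeta^2/2}g_\perp^{d-2}
 \bigl[g_\perp+(d-1)g_\parallel-\abs\zeta^2\abs m^2\bigr]\, .
\end{equation}
The case $\zeta=0$ is \eqref{eq:J}. The spectral measure $\mu$ of $f$
satisfies, as $\sigma\to\infty$,
\[
 \int e^{-\sigma^2\abs\zeta^2/2}\dd\mu\sim c_1\sigma^{-a},\qquad
 \int\abs\zeta^2e^{-\sigma^2\abs\zeta^2/2}\dd\mu\sim c_1a\sigma^{-a-2}
\]
with $c_1>0$. Integrating \eqref{eq:minors} against $\mu$, we obtain
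\[
 T(r)\coloneqq\E[b(x)\cdot b(0)]
 \sim c_1(d-1)!\,\sigma^{-a}g_\perp^{d-1}\bigl[1+(d-1)(2h-1)-ah\bigr]\, .
\]
By \eqref{eq:a}, the bracket equals $d-2+2\gamma>0$, and
$T(r)\sim cr^{2\gamma-2}$. The trace of $K$ is also a positive multiple of
$r^{2\gamma-2}$. An isotropic divergence-free covariance with trace $T$ has
longitudinal eigenvalue $r^{-d}\int_0^rs^{d-1}T(s)\dd s$, and its other
eigenvalues are equal. Matching the traces therefore gives
\eqref{eq:covariance}.
\end{proof}

\subsection{The quenched bound}\label{ssec:quenched}

For $v\in[0,1]$, let $\PP_v$ be the annealed law for the drift
$b^v\coloneqq(f(u)+v)J$. This drift is again stationary, divergence free and
orthogonal to each $\nabla u_\alpha$. Note that $\PP_0=\PP$. Fix a small
$\delta>0$ and let
\[
 A_t\coloneqq\Bigl\{\sup_{s\leq t}\abs{u(X_s)}<t^{1/2+\delta}\Bigr\}\, .
\]

\begin{lemma}\label{lem:labels}
Uniformly in $v\in[0,1]$ and $t\geq1$,
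\[
 \EE_v\Bigl[\sup_{s\leq t}\abs{X_s}^2;A_t^c\Bigr]\leq Ct^{-2}\, .
\]
\end{lemma}

\begin{proof}
We use the decomposition of Lyons and Zheng \cite{LZ88}. Since
$b^v\cdot\nabla u_\alpha=0$, the processes
\[
 M_s\coloneqq u(X_s)-\int_0^s\Delta u(X_r)\dd r,\qquad
 \widetilde M_s\coloneqq u(X_{t-s})-u(X_t)-\int_{t-s}^t\Delta u(X_r)\dd r
\]
are martingales for the forward and the reversed diffusion, respectively.
They satisfy
\[
 2u(X_s)=M_s-\widetilde M_t+\widetilde M_{t-s}\, ,
\]
and each has total quadratic variation $2\int_0^t\abs{\nabla u(X_r)}^2\dd r$.
The Burkholder--Davis--Gundy inequality and stationarity give
$\EE_v\sup_{s\leq t}\abs{u(X_s)}^q\leq C_qt^{q/2}$ for every $q\geq2$. Thus
$\PP_v(A_t^c)$ decays faster than any power of $t$. Stationarity also gives
$\EE_v\sup_{s\leq t}\abs{X_s}^4\leq Ct^4$, and Cauchy--Schwarz completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(a)]
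With positive probability, $U_1\geq2$ on the unit sphere. Indeed, the
Cameron--Martin space of $U_1$ contains every smooth compactly supported
function vanishing at the origin. The map $U_1\mapsto2^{-h}U_1(2\,\cdot)$
preserves the law of $U_1$. It is mixing, since
$2^{-nh}\E[U_1(x)U_1(2^ny)]\to0$. By the ergodic theorem, the set of $n$ for
which $U_1\geq2\cdot2^{nh}$ on $\{\abs x=2^n\}$ has a positive density. The
ratio of consecutive elements of this set therefore tends to one. Also
$u_1(x)-U_1(x)=o(\abs x^h)$ almost surely, because $\varphi*U_1-U_1$ is a
continuous stationary Gaussian field.

Hence, almost surely, for every large $L$ there is $R\in[L,L^{1+\delta}]$ such
that $u_1\geq L^h$ on $\{\abs x=R\}$. Take $L^h=t^{1/2+\delta}$. On $A_t$ the
particle does not reach this sphere. Lemma~\ref{lem:labels} and the
Borel--Cantelli lemma give, almost surely, for all large dyadic $t$,
\[
 E^\omega\sup_{s\leq t}\abs{X_s}^2\leq t^{(1+2\delta)(1+\delta)/h}+1\, .
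\]
The left side is increasing in $t$. This proves (a) when $\delta$ and $1-h$
are small enough.
\end{proof}

\subsection{The annealed bound}\label{ssec:annealed}

\begin{proof}[Proof of Theorem~\ref{thm:example}(b)]
\noindent\emph{Step 1.}
We compute the response of the displacement to the parameter $v$. Let
$R\coloneqq t^3$, and write $J_1$ and $X^1$ for the first coordinates. Set
\[
 \kappa\coloneqq\norm{(\varphi_R*J_1)(0)}_2,\qquad
 \Phi\coloneqq\kappa^{-1}\varphi_R*\varphi_R*J_1\, .
\]
Then $\E[\Phi(0)J_1(0)]=\kappa$. Isotropy and \eqref{eq:J} give
$\kappa\geq cR^{-(d-1)(1-h)}$. The variable $(\varphi_R*J_1)(0)$ is a Gaussian
polynomial of degree $d-1$, so its $L^4$ norm is at most $C\kappa$. Therefore
$\norm{\nabla^j\Phi(0)}_4\leq CR^{-j}$ for $j=0,1,2$. By It\^o's formula and
stationarity, $\norm{\Phi(X_s)-\Phi(0)}_2\leq Ct/R$ under $\PP_v$ for
$s\leq t$. Since $f(0)$ is centered and independent of $u$,
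\begin{equation}\label{eq:response}
 \EE_v[\Phi(0)X_t^1]
 =\int_0^t\EE_v\bigl[\Phi(X_s)b_1^v(X_s)\bigr]\dd s+O(t^2/R)
 =tv\kappa+O(1/t)\, .
\end{equation}

\medskip
\noindent\emph{Step 2.}
We compare $\PP_v$ with $\PP$. Let $\rho\coloneqq t^{1/2+\delta}$ and
$v\coloneqq\rho^{-a/2}$. Take $g_0\in C_c^\infty(\R^{d-1})$ equal to one on
the ball of radius two. The squared Cameron--Martin norm of
$vg_0(\cdot/\rho)$ for the field $f_0$ is
\[
 Cv^2\rho^a\int\abs{\widehat g_0(\zeta)}^2\abs\zeta^{d-1-a}\dd\zeta\leq C\, ,
\]
where the integral converges because $a<2\leq2(d-1)$. Adding this function to
$f_0$ therefore changes its law by a density $Z$ with $\norm Z_4\leq C$. The
shift adds exactly $v$ to $f$ on the ball of radius $\rho$. On $A_t$ the path
uses $f$ only in that ball. Consequently,
\[
 \EE_v\bigl[\abs{\Phi(0)X_t^1};A_t\bigr]
 =\EE\bigl[Z\abs{\Phi(0)X_t^1};A_t\bigr]
 \leq C\bigl(\EE\abs{X_t}^2\bigr)^{1/2}\, .
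\]
By Lemma~\ref{lem:labels}, the event $A_t^c$ contributes $O(1/t)$ to
\eqref{eq:response}. We conclude that
\[
 \bigl(\EE\abs{X_t}^2\bigr)^{1/2}
 \geq ct^{1-(1/2+\delta)a/2-3(d-1)(1-h)}-C/t\, .
\]
The exponent tends to $(1+\gamma)/2$ as $\delta\downarrow0$ and $h\uparrow1$.
\end{proof}

\section{Good cubes}\label{sec:good}

From now on $b=\varphi*B$. For $Q=Q_r(x)$, set
\[
 B^Q\coloneqq r^{1-\gamma}B(x+r\,\cdot),\qquad
 b^Q\coloneqq r^{1-\gamma}b(x+r\,\cdot)=\varphi_{1/r}*B^Q\, .
\]
The field $B^Q$ has the law of $B$. Fix $\beta\in C_c^\infty(\R^d)$ equal to
one on $Q_2$, and write
$\norm B_{-\theta}\coloneqq\norm{\beta B}_{H^{-\theta}(\R^d)}$. For
$\theta\in(1-\gamma,1)$ and $r\geq1$, integration of the spectral density
gives
\begin{equation}\label{eq:norms}
 \E\norm{B^Q}_{-\theta}^2\leq C,\qquad
 \E\norm{B^Q-b^Q}_{-\theta}^2\leq Cr^{-c}\, .
\end{equation}
These are norms of Gaussian vectors, so their $L^q$ norms are comparable to
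their $L^2$ norms.

\subsection{Compactness}\label{ssec:compactness}

Choose a sequence $\psi_i\in C_c^\infty(Q_1)$ such that every test function in
$Q_1$ is a $C^2$ limit of terms of the sequence with a common compact support.
Given $\theta\in(1-\gamma,1)$, $\eta>0$ and an integer $N$, call a cube $Q$
\defn{good} if
\begin{equation}\label{eq:good}
 \int_{Q_1}v^2\leq\eta[v]_{\theta,Q_1}^2
 +N\sum_{i\leq N}\ip{B^Q}{v\nabla\psi_i}^2
\end{equation}
for every real $v\in H^\theta(Q_1)$ of mean zero, and \defn{bad} otherwise. It
is enough to test a countable family of smooth $v$. So this event is
determined by the restriction of $B$ to $Q$, and its probability does not
depend on $Q$.

\begin{lemma}\label{lem:compactness}
If $\theta>\theta_*$, then for every $\eta>0$ the probability that $Q$ is bad
tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
The events decrease in $N$. Suppose that $Q_1$ is bad for every $N$. There are
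then $v_N$ of mean zero with
\[
 \int_{Q_1}v_N^2=1,\qquad[v_N]_{\theta,Q_1}^2\leq1/\eta,\qquad
 \ip B{v_N\nabla\psi_i}^2\leq1/N\quad(i\leq N)\, .
\]
A subsequence converges weakly in $H^\theta(Q_1)$ and strongly in $L^2(Q_1)$.
Its limit is a nonconstant first integral, and such a function exists with
probability zero.
\end{proof}

Conversely, a nonconstant first integral violates \eqref{eq:good} for all $N$
when $\eta$ is small. In particular, the events that define $\theta_*$ are
measurable.

\subsection{Decoupling}\label{ssec:decoupling}

We use the following inequality of Chen, Dafnis and Paouris
\cite[Theorem~1]{CDP15}. Let $Y_1,\dots,Y_k$ be jointly Gaussian centered
vectors whose joint covariance matrix is at most $q$ times its block-diagonal
part. Then, for nonnegative measurable $F_i$,
\begin{equation}\label{eq:cdp}
 \E\prod_iF_i(Y_i)\leq\prod_i\norm{F_i(Y_i)}_q\, .
\end{equation}

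\begin{lemma}\label{lem:decoupling}
There is $q=q(d,\gamma)$ with the following property. Suppose that
$r_{i+1}\leq r_i/2$, and that $Q_{2r_i}(x_i)$ and $Q_{2r_j}(x_j)$ are at
distance at least $r_i$ whenever $i<j$. If $A_i$ is determined by the
restriction of $B$ to $Q_{r_i}(x_i)$, then
\[
 \P(A_1\cap\dots\cap A_k)\leq\prod_i\P(A_i)^{1/q}\, .
\]
\end{lemma}

\begin{proof}
Write $\sigma(f)\coloneqq\norm{\ip Bf}_2$ for a vector test function $f$.
Suppose that $f$ is supported in $Q_r(x)$. Let $V$ be smooth and divergence
free on $Q_{2r}(x)$, with $\abs{\nabla^nV}\leq r^{-n}$ for $n\leq d+1$. We
claim that
\begin{equation}\label{eq:local}
 \Bigl|\int f\cdot V\Bigr|\leq Cr^{1-\gamma}\sigma(f)\, .
\end{equation}
The Poincar\'e lemma writes $V$ as the divergence of an antisymmetric matrix
field on $Q_{2r}(x)$. Cutting off this matrix gives a divergence-free field
$\widetilde V$ supported in $Q_{2r}(x)$, equal to $V$ on $Q_r(x)$, with
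$\abs{\nabla^n\widetilde V}\leq Cr^{-n}$ for $n\leq d$. Cauchy--Schwarz in
Fourier space bounds the integral by
$C\sigma(f)\norm{\widetilde V}_{\dot H^{d/2-1+\gamma}}$, and this gives
\eqref{eq:local}.

Now let $f_i$ be supported in $Q_{r_i}(x_i)$, and let $i<j$. Away from the
origin, $K$ is smooth and its rows and columns are divergence free. Apply
\eqref{eq:local} to $f_i$ and the columns of $\nabla_y^nK(\cdot-y)$. The result
is
\[
 \abs{\nabla^n(K*f_i)(y)}\leq Cr_i^{\gamma-1-n}\sigma(f_i)
 \qquad(y\in Q_{2r_j}(x_j),\ n\leq d+1)\, .
\]
A second application, to $f_j$ and $K*f_i$, gives
\[
 \bigl|\E\ip B{f_i}\ip B{f_j}\bigr|
 \leq C(r_j/r_i)^{1-\gamma}\sigma(f_i)\sigma(f_j)\, .
\]
Summing the geometric series, we obtain
$\sigma(\sum_if_i)^2\leq q\sum_i\sigma(f_i)^2$. So \eqref{eq:cdp} applies to
events depending on finitely many test functions. Such events approximate the
$A_i$ in probability.
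\end{proof}

\section{The Poincar\'e inequality}\label{sec:poincare}

\subsection{The upper bound}\label{ssec:upper}

Theorem~\ref{thm:poincare}(a) is trivial if $z=2$. Assume that $z<2$, and fix
$\theta\in(z/2,1)$ and $\delta\in(0,1)$. Let $\Lambda\geq100$ be an integer
and let $L=\Lambda^n$. We will choose $\Lambda$ first, then $\eta$, then $N$.
In this subsection $C$ is independent of these three parameters, $C_\Lambda$
may depend on $\Lambda$, and $C_*$ may depend on all three. Distances are
taken in the supremum norm.

A \defn{grid cube} of level $m\in\Z$ is a cube $Q_r(x)\subseteq Q_L$ with
$r=\Lambda^m$ and $x\in r\Z^d$. A point lies in at most $2^d$ grid cubes of
each level. The \defn{children} of a grid cube of level $m$ are the grid cubes
of level $m-1$ inside it. They form a grid of side $2\Lambda-1$, in which
neighbors share half of their volume. A grid cube of radius $r$ is
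\defn{irregular} if it has two bad children whose centers are more than
$20r/\Lambda$ apart, and \defn{regular} otherwise.

Let $u$, $F$ and $g$ be real and as in \eqref{eq:poincare}. For a grid cube
$Q$ of radius $r$, set
\[
 V(Q)\coloneqq\int_Q\abs{u-(u)_Q}^2,\qquad
 A(Q)\coloneqq r^{-2\theta}V(Q),\qquad
 \En(Q)\coloneqq\int_Q\bigl(\abs{\nabla u}^2+\abs F^2+L^{2-\gamma}g^2\bigr)\, .
\]
Call $Q$ \defn{large} if $r>L^\delta$.

\begin{lemma}\label{lem:recursion}
There is $C_0\geq1$, independent of $\Lambda$, and there is
$\eta=\eta(\Lambda)>0$ such that the following holds for every $N$ and $k$.
With probability $1-O(L^{-k})$, for all $u,F,g$ and all large grid cubes $Q$,
\begin{equation}\label{eq:recursion}
 A(Q)\leq w(Q)\sum_{\substack{Q'\subsetneq Q\\Q'\text{ large}}}A(Q')
 +C_*L^{2\delta}\En(Q)\, .
\end{equation}
Here $w(Q)\coloneqq C_0$ if $Q$ is regular and $w(Q)\coloneqq C_0\Lambda^2$ if
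$Q$ is irregular.
\end{lemma}

\begin{proof}
\noindent\emph{Step 1.}
We record three inequalities that do not use the equation. If $Q'$ and $Q''$
are neighboring children, then
\begin{equation}\label{eq:neighbors}
 \abs{Q'}\,\abs{(u)_{Q'}-(u)_{Q''}}^2\leq C\bigl(V(Q')+V(Q'')\bigr)\, .
\end{equation}
The discrete Poincar\'e inequality on the grid of children therefore gives
\begin{equation}\label{eq:crude}
 A(Q)\leq C\Lambda^2\sum_{Q'\text{ child of }Q}A(Q')\, .
\end{equation}
Next,
\begin{equation}\label{eq:seminorm}
 [u]_{\theta,Q}^2\leq C_\Lambda\sum_{Q'\subsetneq Q}A(Q')\, ,
\end{equation}
where the sum runs over grid cubes of all lower levels. Indeed, let
$\Lambda^j<r$. Two points of $Q$ whose distance lies in
$[\Lambda^{j-1},\Lambda^j)$ belong to a common grid cube $Q'\subset Q$ of
level $j$, and such pairs in $Q'$ contribute at most $C_\Lambda A(Q')$. Pairs
at distance at least $r/\Lambda$ contribute at most $C_\Lambda A(Q)$, which is
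bounded by \eqref{eq:crude}. Finally, a cube of radius $r'$ satisfies
$A(Q')\leq C(r')^{2-2\theta}\En(Q')$. Since $\theta<1$,
\begin{equation}\label{eq:small}
 \sum_{\substack{Q'\subset Q\\Q'\text{ not large}}}A(Q')
 \leq CL^{2\delta}\En(Q)\, .
\end{equation}
Equations \eqref{eq:crude} and \eqref{eq:small} prove \eqref{eq:recursion} for
irregular cubes.

\medskip
\noindent\emph{Step 2.}
We show that, with probability $1-O(L^{-k})$, every good grid cube $Q=Q_r(x)$
with $r\geq L^\delta/\Lambda$ satisfies
\begin{equation}\label{eq:good-cube}
 A(Q)\leq2\eta[u]_{\theta,Q}^2+C_*\En(Q)\, .
\end{equation}
Apply \eqref{eq:good} to $v\coloneqq u(x+r\,\cdot)-(u)_Q$. We have
\[
 2N\sum_{i\leq N}\ip{B^Q-b^Q}{v\nabla\psi_i}^2
 \leq C_*\norm{B^Q-b^Q}_{-\theta}^2[v]_{\theta,Q_1}^2\, .
\]
By \eqref{eq:norms}, Markov's inequality with a high moment, and a union bound
over $O(L^d)$ cubes, the coefficient of $[v]_{\theta,Q_1}^2$ is at most $\eta$
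for all these cubes, with probability $1-O(L^{-k})$. The rescaled equation is
\[
 b^Q\cdot\nabla v=r^{1-\gamma}\nabla\cdot\bigl(F(x+r\,\cdot)\bigr)
 +r^{2-\gamma}g(x+r\,\cdot)\, .
\]
For large $L$ we have $1\leq r\leq L$. Since $2-\gamma\leq2\theta$, testing
against $\psi_i$ gives
\[
 \ip{b^Q}{v\nabla\psi_i}^2
 \leq C_*r^{-d}\int_Q\bigl(r^{2-2\gamma}\abs F^2+r^{4-2\gamma}g^2\bigr)
 \leq C_*r^{2\theta-d}\En(Q)\, .
\]
Multiplying \eqref{eq:good} by $r^{d-2\theta}$ now gives
\eqref{eq:good-cube}.

\medskip
\noindent\emph{Step 3.}
Let $Q$ be large and regular. In the grid of children, the bad ones lie in a
box of side at most $21$. Let $\mathcal G$ be the set of children outside this
box. All of them are good, and $\mathcal G$ is connected because $d\geq2$. Let
$\bar u$ be the mean of $u$ on one member of $\mathcal G$. Applying
\eqref{eq:neighbors} along paths in $\mathcal G$ gives
\[
 \sum_{Q'\in\mathcal G}\int_{Q'}\abs{u-\bar u}^2
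 \leq C_\Lambda\sum_{Q'\in\mathcal G}V(Q')\, .
\]
There are at most $21^d$ other children, and each is joined to $\mathcal G$ by
a path of at most $21$ steps. Using \eqref{eq:neighbors} along these paths, we
obtain
\[
 A(Q)\leq C_\Lambda\sum_{Q'\in\mathcal G}A(Q')
 +C\sum_{Q'\text{ child of }Q}A(Q')\, .
\]
The second constant does not depend on $\Lambda$. By \eqref{eq:good-cube} and
\eqref{eq:seminorm}, the first term is at most
\[
 C_\Lambda\eta\sum_{Q'\subsetneq Q}A(Q')+C_*\En(Q)\, .
\]
Choose $\eta$ so that $C_\Lambda\eta\leq1$, and use \eqref{eq:small}.
\end{proof}

Let $I(y)$ be the set of levels $m\in\{1,\dots,n\}$ at which some irregular
grid cube contains $y$.

\begin{lemma}\label{lem:few}
For every $\Lambda$, $\eta$ and $k$ there is $N$ such that, with probability
$1-O(L^{-k})$, we have $\abs{I(y)}\leq\delta n$ for almost every $y\in Q_L$.
\end{lemma}

\begin{proof}
The set $I(y)$ is constant on each of the $(2L)^d$ open unit cells of $Q_L$,
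so we may fix $y$. Suppose that $m\in I(y)$. Of the two distant bad children,
at least one has its center more than $10\Lambda^{m-1}$ from $y$. Call such a
child a witness at level $m$. There are at most $(4\Lambda)^d$ possible
witnesses at each level.

The concentric double of a witness at level $m$ is at distance at least
$8\Lambda^{m-1}$ from $y$. The double of a witness at any lower level lies
within $3\Lambda^{m-1}$ of $y$. Hence Lemma~\ref{lem:decoupling} applies to
any choice of witnesses at distinct levels. If $\pi$ is the probability that a
cube is bad, a union bound over the levels and the witnesses gives
\[
 \P(\abs{I(y)}>\delta n)
 \leq2^n\bigl((4\Lambda)^d\pi^{1/q}\bigr)^{\lceil\delta n\rceil}\, .
\]
By Lemma~\ref{lem:compactness}, we can choose $N$ so that
$(4\Lambda)^d\pi^{1/q}\leq(2\Lambda^{d+k})^{-1/\delta}$. The right side is
then at most $L^{-d-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}(a)]
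Choose $\Lambda$ with $1+2^dC_0\leq\Lambda^\delta$. Then choose $\eta$ and $N$
by Lemmas~\ref{lem:recursion} and~\ref{lem:few}, and work on the intersection
of their events. Iterating \eqref{eq:recursion} gives
\[
 A(Q_L)\leq C_*L^{2\delta}\sum w(Q^0)\cdots w(Q^{j-1})\,\En(Q^j)\, ,
\]
where the sum runs over all $j\geq0$ and all chains
$Q_L=Q^0\supsetneq\dots\supsetneq Q^j$ of large grid cubes. A chain has at
most one cube of each level. For almost every $y$, the total weight of the
chains with $y\in Q^j$ is therefore at most
\[
 \prod_{m=1}^n\Bigl(1+\sum_{Q\ni y\text{ of level }m}w(Q)\Bigr)
 \leq(1+2^dC_0)^n\Lambda^{2\abs{I(y)}}\leq L^{3\delta}\, .
\]
Thus $\CP(L)\leq C_*L^{2\theta+5\delta}$ with probability $1-O(L^{-k})$.

For general $L$, take $\Lambda^n\leq L<\Lambda^{n+1}$. Cover $Q_L$ by at most
$C_\Lambda$ translates of $Q_{\Lambda^n}$ inside it, with neighbors sharing at
least half of their volume. Stationarity and \eqref{eq:neighbors} give the
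same bound. It remains to take $2\theta+5\delta<z+\varepsilon$.
\end{proof}

\subsection{The lower bound}\label{ssec:lower}

We smooth a first integral and estimate the commutator, following Constantin,
E and Titi \cite{CET94}.

\begin{proof}[Proof of Theorem~\ref{thm:poincare}(b)]
Fix $\theta\in(1-\gamma,\theta_*)$ and $\delta>0$. There are $\rho<1$ and
$M<\infty$ such that, with positive probability, $B$ has a first integral $u$
with
\begin{equation}\label{eq:normalized}
 \norm u_{H^\theta(Q_1)}\leq M,\qquad
 \int_{Q_\rho}\abs{u-(u)_{Q_\rho}}^2\geq1\, .
\end{equation}
For small $r>0$ and $x\in Q_\rho$, let $u_r\coloneqq\varphi_r*u$ and define,
componentwise,
\[
 F_r(x)\coloneqq\ip B{\varphi_r(x-\cdot)\,(u_r(x)-u)}\, .
\]
Since $u$ is a first integral, the field
$x\mapsto\ip B{\varphi_r(x-\cdot)u}$ is divergence free. Hence
\[
 (\varphi_r*B)\cdot\nabla u_r=\nabla\cdot F_r\qquad\text{in }Q_\rho\, .
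\]
By \eqref{eq:norms} and a union bound, with probability tending to one we have
$\norm{B^{Q_r(x')}}_{-\theta}\leq r^{-\delta}$ for all $x'\in r\Z^d\cap Q_1$.
Rescaling about the point $x'$ nearest to $x$ then gives
\[
 \abs{F_r(x)}\leq Cr^{\gamma-1-\delta}r^{\theta-d/2}[u]_{\theta,Q_r(x)},
 \qquad
 \abs{\nabla u_r(x)}\leq Cr^{-1}r^{\theta-d/2}[u]_{\theta,Q_r(x)}\, .
\]
Moreover, $\int_{Q_\rho}[u]_{\theta,Q_r(x)}^2\dd x\leq Cr^dM^2$ and
$\norm{u_r-u}_{L^2(Q_\rho)}\leq Cr^\theta M$.

The field $r^{1-\gamma}(\varphi_r*B)(r\,\cdot)$ has the law of $b$. Set
$L\coloneqq\rho/r$, $U\coloneqq u_r(r\,\cdot)$ and
$F\coloneqq r^{1-\gamma}F_r(r\,\cdot)$. We have shown that, for large $L$ and
with probability bounded below, there are $U$ and $F$ on $Q_L$ with
\begin{equation}\label{eq:slow}
 b\cdot\nabla U=\nabla\cdot F,\qquad
 \int_{Q_L}\abs{U-(U)_{Q_L}}^2\geq cL^d,\qquad
 \int_{Q_L}\bigl(\abs{\nabla U}^2+\abs F^2\bigr)\leq CL^{d-2\theta+2\delta}\, .
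\end{equation}
Then $\CP(L)\geq cL^{2\theta-2\delta}$. Take $\theta$ close to $\theta_*=z/2$
and $\delta$ small.
\end{proof}

\section{The displacement bounds}\label{sec:displacement}

\subsection{Two resolvent equations}\label{ssec:resolvent}

Fix a small $\delta>0$. For large $t$, let $\lambda\coloneqq1/t$ and
$R\coloneqq\lambda^{-1/z}$. For every $k$, uniformly in $r\in[1,R]$,
\begin{equation}\label{eq:uniform}
 \P\bigl(\CP(r)>C\lambda^{-\delta}r^z\bigr)=O(\lambda^k),\qquad
 r^{2-\gamma}\leq1/\lambda\, .
\end{equation}
The first bound follows from $\CP(r)\leq Cr^2$ when
$r\leq\lambda^{-\delta/2}$, and from Theorem~\ref{thm:poincare}(a) otherwise.

A solution of $\lambda w-\Delta w-b\cdot\nabla w=f$ satisfies
\[
 \tfrac12\Delta\abs w^2+\tfrac12\nabla\cdot(b\abs w^2)
 =\abs{\nabla w}^2+\lambda\abs w^2-\operatorname{Re}(\overline wf)\, .
\]
In both cases below, $w$ has all moments, and $\abs w^2$, $\abs{\nabla w}^2$
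and $\overline wf$ are stationary jointly with $b$. Integrating against a
nonnegative test function and taking expectations therefore gives
\begin{equation}\label{eq:energy}
 \E\abs{\nabla w}^2+\lambda\E\abs w^2=\operatorname{Re}\E[\overline wf]\, .
\end{equation}
We write $E_x^\omega$ for the quenched expectation when $X_0=x$.

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
\noindent\emph{Step 1.}
We prove the upper bound. The stationary field
\[
 \chi(x)\coloneqq\int_0^\infty e^{-\lambda s}E_x^\omega[b_1(X_s)]\dd s
\]
solves the resolvent equation with $f=b_1$, and
$\norm{\chi(0)}_q\leq C_q/\lambda$. By \eqref{eq:energy},
\[
 D\coloneqq\E[\chi b_1]=\E\abs{\nabla\chi}^2+\lambda\E\chi^2\, .
\]
The function $u\coloneqq x_1+\chi$ satisfies
$b\cdot\nabla u=\nabla\cdot(-\nabla\chi)+\lambda\chi$. Apply
\eqref{eq:poincare} and \eqref{eq:uniform}, and use the fourth moment of
$\chi$ on the exceptional event. This gives
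\[
 \E\Bigl[r^{-d}\int_{Q_r}\abs{u-(u)_{Q_r}}^2\Bigr]
 \leq C\lambda^{-\delta}r^z(1+D)\qquad(1\leq r\leq R)\, .
\]
Convolution with $\varphi_{r/2}-\varphi_r$ annihilates affine functions.
Therefore
\[
 \norm{(\varphi_{r/2}-\varphi_r)*\chi(0)}_2
 \leq C\lambda^{-\delta/2}r^{z/2}\sqrt{1+D}\, .
\]
Let $R'$ be the largest power of two not exceeding $R$. By stationarity and
telescoping,
\begin{align*}
 D={}&\E\bigl[(\chi-\varphi*\chi)(b_1+\varphi*b_1)\bigr]
 +\E\bigl[(\varphi_{R'}*\chi)(\varphi_{R'}*b_1)\bigr]\\
 &+\sum_{r=2,4,\dots,R'}\E\bigl[((\varphi_{r/2}-\varphi_r)*\chi)\,
 ((\varphi_{r/2}+\varphi_r)*b_1)\bigr]\, .
\end{align*}
We have $\norm{\varphi_r*b_1(0)}_2\leq Cr^{\gamma-1}$ for $r\geq1$. Also
$\norm{(\chi-\varphi*\chi)(0)}_2\leq C\sqrt D$ and
$\norm{\chi(0)}_2\leq R^{z/2}\sqrt D$. Since $z/2+\gamma-1\geq\gamma/2>0$, it
follows that
\[
 D\leq C\lambda^{-\delta/2}R^{z/2+\gamma-1}\sqrt{1+D},
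 \qquad\text{and so}\qquad
 1+D\leq Ct^{1-(2-2\gamma)/z+\delta}\, .
\]
It\^o's formula gives
\[
 X_t^1=\chi(0)-\chi(X_t)+\lambda\int_0^t\chi(X_s)\dd s
 +\sqrt2\int_0^t\nabla u(X_s)\cdot\mathrm dW_s\, .
\]
By stationarity each term has second moment at most $Ct(1+D)$. The other
coordinates are the same, and the first bound in \eqref{eq:gaussian} follows.

\medskip
\noindent\emph{Step 2.}
We prove the lower bound. Let $T$ be an independent exponential time of rate
$\lambda$. For $p\in\R^d$, set
\[
 w(x)\coloneqq E_x^\omega[e^{ip\cdot X_T}],\qquad
 m(p)\coloneqq\EE[e^{ip\cdot X_T}]\, .
\]
Then $\abs w\leq1$, the field $e^{-ip\cdot x}w(x)$ is stationary with mean
$m(p)$, and $w$ solves the resolvent equation with $f=\lambda e^{ip\cdot x}$.
By \eqref{eq:energy}, $\E\abs{\nabla w}^2\leq\lambda$. Also
$b\cdot\nabla w=\nabla\cdot(-\nabla w)+g$ with $\abs g\leq2\lambda$.

Suppose that $r\coloneqq1/\abs p$ lies in $[1,R]$. The variance of
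$e^{ip\cdot x}$ over $Q_r$ is bounded below. Jensen's inequality, followed by
\eqref{eq:poincare} and \eqref{eq:uniform} for the real and imaginary parts of
$w$, gives
\[
 \abs{m(p)}^2\leq C\,\E\Bigl[r^{-d}\int_{Q_r}\abs{w-(w)_{Q_r}}^2\Bigr]
 \leq C\lambda^{1-\delta}\abs p^{-z}\, .
\]
Let $\rho\coloneqq t^{(1-2\delta)/z}$. Then $m(\xi/\rho)\to0$ for every fixed
$\xi\neq0$. Averaging over a standard Gaussian vector $\xi$ shows that
\[
 \EE\exp\bigl(-\abs{X_T}^2/(2\rho^2)\bigr)\to0\, .
\]
Hence $\PP(\abs{X_T}\leq\rho)\to0$. The density of $T$ on $[0,t]$ is at least
$1/(et)$, which gives the second statement in \eqref{eq:gaussian}.

If $z=2-\gamma$, then $2-(2-2\gamma)/z=2/z$. The last assertion of the theorem
follows from \eqref{eq:gaussian} and Markov's inequality.
\end{proof}

\subsection{Trapping}\label{ssec:trapping}

\begin{proposition}\label{prop:trap}
Let $\theta\in(1-\gamma/2,1)$. Suppose that, with positive probability, $B$
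has a nonzero first integral in $H^\theta(Q_1)$ with compact support. Then for
every $\varepsilon>0$,
\[
 \liminf_{t\to\infty}\PP\Bigl(\sup_{s\leq t}\abs{X_s}
 \leq t^{1/(2\theta)+\varepsilon}\Bigr)>0\, .
\]
\end{proposition}

\begin{proof}
In \eqref{eq:normalized} we may take $u$ supported in a fixed compact subset
of $Q_\rho$. Then $U$ in \eqref{eq:slow} is smooth with compact support in
$Q_L$. By Sobolev embedding, $\int\abs U^q\leq CL^d$ for some $q>2$. Let
$\tau$ be the exit time from $Q_L$, and set
$U_s(x)\coloneqq E_x^\omega[U(X_s);\tau>s]$. Incompressibility gives
$\int_0^\infty\!\int\abs{\nabla U_s}^2\dd x\dd s\leq\frac12\int U^2$. Also
\[
 \frac{\mathrm d}{\mathrm ds}\int UU_s=\int(F-\nabla U)\cdot\nabla U_s\, .
\]
By \eqref{eq:slow} and Cauchy--Schwarz, $\int UU_t\geq\frac12\int U^2$ for
$t=L^{2\theta-3\delta}$ and large $L$. Cauchy--Schwarz and the invariance of
Lebesgue measure then give
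\[
 \int U(x)^2P_x^\omega(\tau>t)\dd x\geq\frac14\int U^2\geq cL^d\, .
\]
H\"older's inequality yields $\int_{Q_L}P_x^\omega(\tau>t)\dd x\geq cL^d$.
This holds with probability bounded below, so stationarity gives
$\PP(\sup_{s\leq t}\abs{X_s}\leq2\sqrt dL)\geq c$. Take $\delta$ small.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{problem}[The Gaussian flow in three dimensions]\label{prob:rigidity}
Is $\theta_*\leq1-\gamma/2$ when $d=3$, for every $\gamma\in(0,1)$? By
Theorem~\ref{thm:gaussian}, a positive answer would give the
Bouchaud--Georges exponent in the physical dimension. In view of
Theorem~\ref{thm:example}, a proof will have to use more about the flow than
its covariance and its symmetries.
\end{problem}

\begin{problem}[Closed level sets]\label{prob:closed}
Suppose that $\theta_*>1-\gamma/2$. Must $B$ have a nonzero compactly
supported first integral with more than $1-\gamma/2$ derivatives? If so,
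Proposition~\ref{prop:trap} would make the condition in
Theorem~\ref{thm:gaussian} necessary for the predicted typical displacement.
\end{problem}

\begin{problem}[Exact exponents]\label{prob:exponents}
What are the quenched and annealed displacement exponents of the flow
\eqref{eq:flow} for a fixed index $h$?
\end{problem}

\end{document}
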